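\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Geometric composition without Maslov index assumptions]{Geometric composition of monotone Lagrangian correspondences without Maslov index assumptions}
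\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove both Maslov index assumptions from the Wehrheim--Woodward composition theorem. The correction that then appears is given by a closed formula in terms of disks of Maslov index two.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian correspondence between symplectic manifolds $M_0$ and $M_1$ is a Lagrangian submanifold $L_{01}\subset M_0^-\times M_1$, where the minus sign reverses the symplectic form. Following Weinstein \cite{We}, correspondences are composed as relations: $L_{01}\circ L_{12}$ is the image in $M_0^-\times M_2$ of the fiber product $L_{01}\times_{M_1}L_{12}$. The composition is \emph{embedded} if the fiber product is transverse and projects injectively. Then $L_{02}:=L_{01}\circ L_{12}$ is again a correspondence, and it comes with maps $p_{01}:L_{02}\to L_{01}$ and $p_{12}:L_{02}\to L_{12}$.

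For an embedded composition and further Lagrangians $L_0\subset M_0$, $L_2\subset M_2^-$, Wehrheim and Woodward \cite[Theorem 1.0.1]{WW} constructed an isomorphism
\begin{equation}\label{iso}
HF(L_0\times L_{12},L_{01}\times L_2)\;\cong\; HF(L_0\times L_2,L_{02})
\end{equation}
with $\Z_2$-coefficients. They make three assumptions.
\begin{enumerate}
\item[(a)] The pair $(L_0\times L_{12},L_{01}\times L_2)$ is \emph{monotone}: for some $\tau\ge0$, area and Maslov index satisfy $2\omega(v)=\tau\mu(v)$ for all annuli $v$ with one boundary circle on each member of the pair.
\item[(b)] None of these annuli has Maslov index one.
\item[(c)] The minimal Maslov numbers of $L_0,L_{01},L_{12},L_2$ are at least three.
\end{enumerate}
Without (c) they still obtain an isomorphism of matrix factorizations \cite[Remark 2.2.3]{WW}, \cite{tangles}. Assumption (b) is more serious, since it is needed to rule out figure eight bubbles. Akveld, Cannas da Silva and Wehrheim found a monotone embedded composition for which the two Floer complexes are not isomorphic, and Bottman \cite{Bo} wrote down the bubble responsible for this. Moreover, when (b) fails, $L_{02}$ can have minimal Maslov number one, which places it outside Oh's theory \cite{Oh}.

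Later extensions of the theorem avoid this situation. Lekili and Lipyanskiy \cite{LL} assume that the Lagrangians are orientable, so that all Maslov indices are even. Fukaya \cite{Fu} needs neither monotonicity nor embeddedness, but works over $\R$ with oriented, relatively spin Lagrangians. In his theorem the composition carries a recursively defined bounding cochain, as predicted in \cite{BW}.

In this paper we prove \eqref{iso} without (b) and (c), for an explicit extension of Oh's differential. Let $A$ be a closed monotone Lagrangian, and choose a generic almost complex structure for it. The boundaries of the holomorphic disks of Maslov index one sweep out a mod $2$ cycle of codimension one in $A$. Its dual class
$$o(A)\in H^1(A;\Z_2)$$
is the first obstruction to Floer theory in the sense of \cite{FOOO}. We call $A$ \emph{unobstructed} if $o(A)=0$, which is automatic unless the minimal Maslov number is one. For generic $x\in A$ let $w_A(x)\in\Z_2$ count the disks of Maslov index two whose boundary passes through $x$. For a transverse pair $(A,B)$ let $\pd_0$ be the usual count of strips of index one, including those from a point to itself, and put
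\begin{equation}\label{diff}
\pd x=\pd_0x+\bigl(w_A(x)+w_B(x)\bigr)\,x,\qquad x\in A\cap B .
\end{equation}
For a monotone pair of unobstructed Lagrangians we will see that $\pd^2=0$, and that the cohomology $HF(A,B)$ is independent of choices and of Hamiltonian isotopies. If there are no disks of index one, then $\pd_0^2=w_A+w_B$. So $\pd=\pd_0$ whenever Oh's Floer cohomology is defined.

\begin{theorem}\label{main}
Let $M_0,M_1,M_2$ be connected symplectic manifolds that are closed or have bounded geometry as in \cite{WW}. Let
$$L_0\subset M_0,\quad L_{01}\subset M_0^-\times M_1,\quad L_{12}\subset M_1^-\times M_2,\quad L_2\subset M_2^-$$
be nonempty closed Lagrangians with embedded composition $L_{02}=L_{01}\circ L_{12}$. Assume {\rm(a)}.
\begin{enumerate}
\item[(i)] The obstruction classes satisfy $o(L_{02})=p_{01}^*o(L_{01})+p_{12}^*o(L_{12})$.
\item[(ii)] If $L_0,L_{01},L_{12},L_2$ are unobstructed, then so is $L_{02}$, and the isomorphism \eqref{iso} holds for the differential \eqref{diff}.
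\end{enumerate}
\end{theorem}

After folding and a small perturbation, the isomorphism comes from an isomorphism of complexes. Its matrix is triangular, with the canonical bijection of generators on the diagonal. In particular, (b) and (c) are unnecessary whenever both sides of \eqref{iso} have their classical meaning.

\begin{corollary}
Assume {\rm(a)}, and that none of $L_0,L_{01},L_{12},L_2,L_{02}$ has minimal Maslov number one. If the ordinary Floer operators on both sides of \eqref{iso} square to zero, then the ordinary Floer cohomologies are isomorphic.
\end{corollary}

The terms added in \eqref{diff} on the two sides of \eqref{iso} differ by
\begin{equation}\label{closed}
c=w_{L_{02}}+w_{L_{01}}\circ p_{01}+w_{L_{12}}\circ p_{12}.
\end{equation}
In the proof, $c$ appears as a count of rigid strips of Maslov index one. These are perturbed versions of the quilted cylinders that take the place of figure eight bubbles in \cite{LL}. Under (b) there are no such strips, so $c=0$ and we recover the isomorphism of \cite{WW}.

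We deduce Theorem \ref{main} from Theorem \ref{general}, which makes no assumption on the obstruction classes. It allows local systems of any rank over any commutative ring of characteristic two. We do not remove assumption (a) or treat signs, and we do not identify $c$ with a count of actual figure eight bubbles.

The proof does not shrink strips. It uses the quilted triangle proposed by Schwarz and developed in \cite{LL}, and Fukaya's idea \cite{Fu} of determining the structure on $L_{02}$ by requiring a distinguished element to be closed. The Floer theory in Section \ref{sec:floer} is a monotone form of the obstruction theory of \cite{FOOO,FOOOZ}, which we set up directly without virtual techniques. For ungraded Floer theory in characteristic two see also \cite{AA,AC}, and for local systems of higher rank see \cite{Ko}. The closed formula arises because the square of the correction is determined by the curvature, and squaring is injective on $\Z_2$.

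\begin{example}
For $n\ge2$ consider the sphere $\Sigma=\{(n+1)|z_0|^2=\sum|z_j|^2\}\subset\CP^n$. Forgetting $z_0$ makes it a monotone correspondence to the reduced space $\CP^{n-1}$. Its composition with the Clifford torus $T^{n-1}$ is embedded and equals $T^n$; see \cite{quiltfloer}. The Lagrangian
$$R=\{[z:\bar z:x]\mid z\in\C,\ x\in\R^{n-1}\}\subset\CP^n$$
is a unitary image of $\RP^n$. It meets $\Sigma$ transversely, and
$$R\circ\Sigma=\{[\bar z:x]\mid |z|=1,\ |x|^2=n-1\}\cong(S^1\times S^{n-2})/\pm1$$
is an embedded composition. Assumption (a) holds because $R,\Sigma,T^{n-1}$ are monotone and the ambient manifolds are simply connected. Two applications of Theorem \ref{main} give
$$HF(\RP^n,T^n)\cong HF(R\circ\Sigma,T^{n-1}).$$
For even $n\ge4$ the composition is nonorientable and bounds the index two disk $\zeta\mapsto[\zeta:1:\dots:1]$. So it has minimal Maslov number one, although $R$ and $\Sigma$ do not.

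The case $n=2$ is the example of \cite{CdS,Bo}. Here $R\circ\Sigma$ is the equator, so the right hand side is $\Z_2^2$. On the left there are four generators, and $\pd_0$ has entries $0$ on the diagonal and $1$ elsewhere \cite{AA,AC}. Thus $\pd_0^2=\Id$. The corrected differential $\pd=\pd_0+\Id$ has all entries equal to $1$, and its cohomology is indeed $\Z_2^2$.
\end{example}

\section{Floer cohomology in the presence of Maslov index one}\label{sec:floer}

This section defines both sides of \eqref{iso} and reduces Theorem \ref{main} to a statement about one correspondence and one Lagrangian, which is proved in Section \ref{sec:proof}.

Symplectic manifolds are connected. Lagrangians are closed, but need not be connected or orientable. In the noncompact case all Hamiltonians have compact support, and all almost complex structures agree outside a compact set with the given ones or their products. This serves only to keep curves of bounded energy in a compact set. We fix $\tau\ge0$ and a commutative ring $k$ in which $2=0$.

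\subsection{Disks of low index and branes}

Let $A\subset M$ be monotone, that is, $2\omega=\tau\mu$ on disks with boundary on $A$. Let $J$ be a compatible almost complex structure. Nonconstant $J$-holomorphic disks have Maslov index at least one, and nonconstant spheres have Chern number at least one. If $\tau=0$ there are none of either.

Let $\M_j(A)$ be the moduli space of disks of Maslov index $j$ with one boundary marked point, and let $\ev:\M_j(A)\to A$ be the evaluation map. We call $x\in A$ \emph{good} if
\begin{itemize}
\item $x\notin\ev(\M_1(A))$, and $x$ lies on no sphere of Chern number one;
\item every $v\in\M_2(A)$ with $\ev(v)=x$ is regular and is a regular point of $\ev$.
\end{itemize}
We call $J$ \emph{admissible} if all disks of index one are regular and the good points are dense. Then $\M_1(A)$ is a closed manifold of dimension $\dim A-1$.

\begin{lemma}\label{generic}
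Given countably many points of $A$, a generic $J$ is admissible and makes these points good. For admissible $J$ the good points form an open set, over which $\ev:\M_2(A)\to A$ is a finite covering. Products of admissible structures are admissible, and products of good points are good.
\end{lemma}

\begin{proof}
We use Lazzarini's decomposition theorem \cite{La}: the domain of a nonconstant disk can be cut along a graph into finitely many pieces, each of which covers a simple disk with boundary on $A$, and the homology classes add up with the covering multiplicities. So a disk of index one is simple. A disk of index two is either simple or has its boundary in $\ev(\M_1(A))$. Spheres of Chern number one are simple too.

For generic $J$ simple curves are regular, and their evaluation maps are transverse to the given points \cite{MS,BC}. We may assume that these points are dense. They are good by a dimension count.

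A sequence in $\M_2(A)$ can only degenerate into two disks of index one, or into a sphere of Chern number one. In either case the marked point converges to a point that is not good. This proves the second assertion.

In a product, a disk of index one is constant in one factor. So is a disk of index two through a pair of good points. This proves the last assertion.
\end{proof}

From now on each Lagrangian $A$ carries an admissible structure $J_A$, and products carry the product structure. When $A$ is regarded as a Lagrangian in $M^-$ we use $-J_A$. This reverses the boundary loops of all disks.

Let $E$ be a local system of $k$-modules on $A$, with parallel transport $\Pi(\gamma)$. A marked disk $v$ has a boundary loop $\pd v$ based at $\ev(v)$. For a good point $x$, and for a path $\gamma:[0,1]\to A$ between good points that is transverse to $\ev:\M_1(A)\to A$, put
\begin{align*}
W_x&=\sum_{v\in\M_2(A),\ \ev(v)=x}\Pi(\pd v),\\
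D(\gamma)&=\sum_{v\in\M_1(A),\ r\in[0,1],\ \ev(v)=\gamma(r)}\Pi(\gamma|_{[r,1]})\,\Pi(\pd v)\,\Pi(\gamma|_{[0,r]}).
\end{align*}
The operator $D(\gamma)$ depends only on the homotopy class of $\gamma$ with fixed ends. Indeed, the fiber product of a generic homotopy with $\M_1(A)$ is a compact $1$-manifold, along which the summand is locally constant. For $\gamma$ followed by $\gamma'$ we have
\begin{equation}\label{leibniz}
D(\gamma'\gamma)=D(\gamma')\Pi(\gamma)+\Pi(\gamma')D(\gamma).
\end{equation}

\begin{definition}
A \emph{brane} on $A\subset M$ is a local system $E$ with endomorphisms $b_x\in\End(E_x)$ at the good points, such that for every path $\gamma$ from $x$ to $y$
\begin{equation}\label{brane}
D(\gamma)=b_y\Pi(\gamma)+\Pi(\gamma)b_x .
\end{equation}
Its \emph{curvature} is $F_x=b_x^2+W_x$. The brane is \emph{flat} if $F=0$.
\end{definition}

Every monotone Lagrangian carries nonzero branes. For example, let $E_x$ be freely generated by the homotopy classes of paths from a good base point to $x$, and let $b_x$ insert the boundaries of disks of index one into these paths. Two branes define a brane $(E\otimes E',\,b\otimes1+1\otimes b')$ on the product Lagrangian. Since $2=0$, its curvature is $F\otimes1+1\otimes F'$. We abbreviate such expressions to $b+b'$ and $F+F'$.

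\begin{proposition}\label{parallel}
The curvature of any brane extends to a parallel section of $\End(E)$.
\end{proposition}

A direct proof would have to deal with double covers of disks of index one. We obtain the proposition instead in Section \ref{sec:brane}, by composing with the diagonal.

Now take $E=k=\Z_2$, so that $W=w_A$. On loops, $D$ is evaluation of the class $o(A)$. This class is independent of $J_A$, since a generic path of structures gives a compact cobordism between the spaces $\M_1(A)$.

\begin{corollary}\label{canonical}
If $o(A)=0$, then $b=w_A$ is the unique flat brane structure on the local system $\Z_2$.
\end{corollary}

\begin{proof}
As $D$ vanishes on loops, \eqref{brane} has a solution $b$. By Proposition \ref{parallel} the function $F=b+w_A$ is constant on each component of $A$. So $w_A=b+F$ also solves \eqref{brane}. Finally, flatness means exactly that $b=w_A$.
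\end{proof}

\subsection{The Floer complex}

Let $(A,B)$ be a monotone pair in $M$, in the sense of (a). Attaching disks to a degenerate annulus shows that $A$ and $B$ are monotone. The area of a strip is determined by its limits and its index. For this it suffices to have monotonicity on those components of the space of paths from $A$ to $B$ that contain generators.

We assume that $A$ and $B$ meet transversely, in points that are good for both. This can be arranged by a small Hamiltonian isotopy of $B$. Whenever we move a Lagrangian, we move its almost complex structure and its brane with it.

Choose compatible structures $(J_t)_{t\in[0,1]}$ that equal $J_A$ near $t=0$ and $J_B$ near $t=1$. When $\tau=0$ there are no disks, and we omit all such conditions along boundaries. A \emph{strip} from $x$ to $y$ is a finite energy solution $u:\R\times[0,1]\to M$ of
$$\pd_su+J_t\pd_tu=0,\qquad u(s,0)\in A,\quad u(s,1)\in B,\quad u(-\infty)=x,\quad u(+\infty)=y .$$
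It determines a path $\pd u=(u(\cdot,0),u(\cdot,1))$ in the Lagrangian $A\times B\subset M\times M^-$. The sign on the second factor reflects that increasing $s$ runs against the boundary orientation at $t=1$.

A generic perturbation of $J_t$ on any open interval of $t$ achieves the following.
\begin{enumerate}
\item[(T1)] All strips are regular.
\item[(T2)] For strips of index one, $\pd u$ is transverse to $\ev:\M_1(A\times B)\to A\times B$.
\item[(T3)] No $J_t$-holomorphic sphere of Chern number one meets $A\cap B$.
\end{enumerate}
Here (T1) follows from \cite{FHS}, and (T3) is a dimension count. For (T2) one shows, as in \cite[Section 3.4]{MS}, that evaluation at a boundary point is a submersion on the universal moduli space of nonconstant strips. Namely, restrict the linearized operator to variations that vanish at this point. An element of its cokernel solves the adjoint equation away from the point and vanishes on an open set by the argument of \cite{FHS}. Hence it is zero.

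For a local system $\mathcal E$ on $A\times B$ put
$$CF(A,B)=\bigoplus_{x\in A\cap B}\mathcal E_{(x,x)},\qquad \pd_0=\sum_u\Pi(\pd u),$$
where $u$ runs over the strips of index one modulo translation.

\begin{lemma}\label{square}
There are finitely many such strips, and
$$\pd_0^2=\sum_uD(\pd u)+W,$$
where $D$ and $W$ refer to $\mathcal E$ on $A\times B\subset M\times M^-$.
\end{lemma}

\begin{proof}
In a Gromov limit each nonconstant strip or disk accounts for index at least one, and each nonconstant sphere for at least two. By goodness and (T3), neither a disk of index one nor a sphere of Chern number one can be attached to a constant strip. So the strips of index one form a compact space modulo translation.

For the same reasons, the $1$-manifold of strips of index two modulo translation can only degenerate to
\begin{enumerate}
\item two strips of index one;
\item a strip of index one with a disk of index one attached at a boundary point;
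\item a constant strip with a disk of index two attached.
\end{enumerate}
In each case all components are regular. The evaluation maps at the node are transverse, by (T2) in the second case and by goodness in the third. By the standard gluing theorems for strip-like ends and boundary nodes (\cite{Oh} with its addendum, \cite[Section 7.1]{FOOO}, \cite[Section 4]{BC}), each such configuration is the limit of exactly one end. Near that end, $\pd u$ is homotopic to the concatenation of the boundaries of the components.

The operator $\Pi(\pd u)$ is locally constant on the moduli space, so its sum over all ends vanishes. The three types of ends contribute $\pd_0^2$, $\sum_uD(\pd u)$ and $W$.
\end{proof}

If $(\mathcal E,b)$ is a brane on $A\times B\subset M\times M^-$, we define
$$\pd=\pd_0+b .$$
This applies in particular to the product of a brane on $A\subset M$ and a brane on $B\subset M^-$. For the branes of Corollary \ref{canonical} it is the operator \eqref{diff}.

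\begin{proposition}\label{invariance}
We have $\pd^2=F$. A Hamiltonian isotopy of $B$ and a change of $(J_t)$ give continuation maps $\Theta,\Theta'$ in the two directions and a homotopy $h$. They are independent of $b$ and satisfy
$$\pd\Theta=\Theta\pd,\qquad\pd\Theta'=\Theta'\pd,\qquad\Theta'\Theta+\Id=\pd h+h\pd .$$
There is a similar homotopy for $\Theta\Theta'$.
\end{proposition}

\begin{proof}
By \eqref{brane} we have $\sum_uD(\pd u)=b\pd_0+\pd_0b$. So Lemma \ref{square} gives $\pd^2=W+b^2$.

For the rest, express the isotopy by Hamiltonian terms supported away from $t=0$ and $t=1$. Use Floer's continuation equation, keeping the structures $J_A$ and $J_B$ near the boundary. For generic data the analogues of (T1) and (T2) hold. Put $\Theta=\sum_u\Pi(\pd u)$, summed over the rigid solutions.

There is now no translation symmetry, and the principal component of any limit has nonnegative expected dimension. So the zero-dimensional moduli spaces are compact. The ends of the one-dimensional spaces are of two kinds: a rigid solution with a strip of index one broken off, or a rigid solution with a disk of index one attached. Hence
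$$\pd_0\Theta+\Theta\pd_0=\sum_uD(\pd u)=b\Theta+\Theta b .$$
The same description holds for the usual one-parameter family from the composite data to the constant data. Its two extremes contribute $\Theta'\Theta+\Id$, breaking contributes $\pd_0h+h\pd_0$, and disks contribute $bh+hb$.
\end{proof}

For flat branes we thus obtain a Hamiltonian invariant cohomology $HF(A,B)$.

\subsection{The folded setup}\label{sec:folded}

Consider Lagrangians $N\subset Y$ and $L\subset X\times Y$. Assume that $L$ is transverse to $X\times N$, and that the intersection $\tilde Q$ projects injectively to $X$. The image is then a Lagrangian submanifold $Q$. We write $\tilde q=(q,\ell(q))\in\tilde Q$ for the lift of $q\in Q$. The monotonicity we need is the following.
\begin{enumerate}
\item[(M)] We have $2\omega=\tau\mu$ for every annulus in $X\times Y$ with one boundary circle on $\{x\}\times N$, for some $x\in X$, and the other on $L$.
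\end{enumerate}
Here $\mu$ is computed using any fixed Lagrangian subspace of $T_xX$. Condition (M) implies that $N$ and $L$ are monotone, and so is $Q$ by Lemma \ref{clean} below.

Suppose that $(K\times N,L)$ is a monotone pair for some nonempty Lagrangian $K\subset X$. Then (M) holds, as one sees by dragging $x$ along a path to $K$. The pair $(K,Q)$ is monotone as well. Indeed, an annulus $u$ for $(K,Q)$ lifts to the annulus $(u(s,t),\ell(u(s,1)))$ of the same area. The Maslov indices agree because $TL$ meets $TQ\oplus TN$ in constant dimension along $\tilde Q$.

Let $Q^\circ$ be the open set of $q\in Q$ such that $q$, $\ell(q)$, $\tilde q$ are good for $Q$, $N$, $L$ respectively. Using Lemma \ref{generic}, we choose the almost complex structures so that $Q^\circ$ is dense. We pull back data from $N$ and $L$ to $Q$ without changing notation.

\begin{theorem}\label{general}
Assume {\rm(M)}. Then $o(Q)=o(N)+o(L)$. Moreover, let $(E_N,b_N)$ be any brane on $N\subset Y$ and $(E_L,b_L)$ any brane on $L\subset(X\times Y)^-$. Then there is a brane $(E_N\otimes E_L,b_Q)$ on $Q\subset X^-$ with the following properties.
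\begin{enumerate}
\item[(i)] Its curvature is $F_Q=F_N+F_L$.
\item[(ii)] Let $K\subset X$ carry a brane, and let $(K\times N,L)$ be monotone. Suppose that $K$ meets $Q$ transversely, in points of $Q^\circ$ that are good for $K$. Then for an arbitrarily small Hamiltonian perturbation $L^\eps$ of $L$ there is an isomorphism of modules
$$\Phi:CF(K,Q)\longrightarrow CF(K\times N,L^\eps)\qquad\text{with}\qquad\pd\Phi=\Phi\pd .$$
\item[(iii)] If no annulus in {\rm(M)} has Maslov index one, then $b_Q=b_N+b_L$.
\end{enumerate}
\end{theorem}

For instance, suppose that $N$ and $L$ bound no disks of index one, and take $b_N=b_L=0$. Then (i) reads
$$W_Q=W_N+W_L+b_Q^2 .$$
So the additivity of disk potentials under composition \cite{tangles} survives modulo squares.

\begin{proof}[Proof of Theorem \ref{main}]
We use the branes of Corollary \ref{canonical}. They are compatible with products, since $w_{A\times B}=w_A+w_B$. If $N$ and $L$ carry these branes, then so does $Q$, by Theorem \ref{general}(i) and uniqueness.

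\medskip\noindent
{\bf Step 1: Folding.} Let $(A,B)$ be a monotone pair of unobstructed Lagrangians in $M$. Choose $J_t$ equal to a fixed generic $J$ near $t=\frac12$. For the structure $(-J)\times J$, disks on the diagonal $\Delta_M$ are spheres in $M$. So $\Delta_M$ bounds no disks of index one, and $w_{\Delta_M}=0$ at good points. Folding strips along their middle line, and reflecting in $t$, identifies the complexes
\begin{equation}\label{fold}
CF(A,B)=CF(\Delta_M,A\times B)=CF(A\times B,\Delta_M),
\end{equation}
formed in $M$, $M^-\times M$ and $M\times M^-$ respectively.

\medskip\noindent
{\bf Step 2: Independence of $J_A$ and $J_B$.} Apply Theorem \ref{general} with $K=A$, $N=B$ and $L=\Delta_M$, after a small perturbation of $A$. Then $Q=B$, but $J_Q$ may be any admissible structure. By \eqref{fold} and Proposition \ref{invariance}, the group $HF(A,B)$ is independent of $J_B$. By reflection it is independent of $J_A$.

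\medskip\noindent
{\bf Step 3: Composition.} Perturb $L_0$ and $L_2$ so that $L_0\times L_2$ is transverse to $L_{02}$; see \cite[Proposition 2.2.1]{WW}. Put
\begin{gather*}
X=(M_0\times M_2)^-\times(M_0\times M_2),\qquad Y=M_1\times M_1^-,\\
K=\Delta_{M_0\times M_2},\qquad N=\Delta_{M_1},\qquad L=(L_0\times L_{12})\times(L_{01}\times L_2),
\end{gather*}
with the factors of $L$ suitably reordered. Then $(K\times N,L)$ is the folded form of the pair on the left of \eqref{iso}. It is monotone by (a), since folding preserves the area and Maslov index of annuli.

Embeddedness of the composition is exactly our assumption on $L$ and $X\times N$, and $Q=L_0\times L_{02}\times L_2$. After exchanging the two copies of $M_2$, the pair $(K,Q)$ is the folded form of $(L_0\times L_2,L_{02})$. Generic structures on the individual factors satisfy the goodness requirements, by Lemma \ref{generic}.

The formula for $o(Q)$ now gives part (i) of the theorem. Part (ii) follows from Theorem \ref{general}(ii), Proposition \ref{invariance} and \eqref{fold}.
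\end{proof}

\section{Isomorphism of complexes by quilted triangles}\label{sec:proof}

Here we prove Theorem \ref{general} and Proposition \ref{parallel}. Neither has been used in Lemma \ref{square} or Proposition \ref{invariance}. We first study a distinguished element $e$ in the Floer complex of $(Q\times N,L)$. We then define $b_Q$ so that $e$ is closed. Finally we show that multiplication by $e$ is an isomorphism. If $Q$ is empty there is nothing to prove, so we assume that it is not and put $n=\dim Q$.

\subsection{The clean intersection}

\begin{lemma}\label{clean}
The Lagrangians $Q\times N$ and $L$ intersect cleanly along $\tilde Q$. They form a monotone pair on every component of the path space that contains a constant path. In particular $Q$ is monotone.
\end{lemma}

\begin{proof}
The intersection is $\tilde Q$, and
$$T\tilde Q\subset(TQ\oplus TN)\cap TL\subset(TX\oplus TN)\cap TL=T\tilde Q .$$
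So the intersection is clean. Consequently a loop of constant paths has zero Maslov index, as well as zero area.

Consider any loop of paths based at a constant path, and let $\gamma$ be the loop that it traces out in $Q$. Concatenate it with the loop of constant paths $\tilde\gamma^{-1}$. The loop traced out in $Q$ is now contractible, so the result is homotopic to an annulus as in (M).

For the last assertion, attach a disk on $Q$ to a constant annulus.
\end{proof}

Identify $Q$ with $\tilde Q$. Choose a Morse function $f$ on $Q$ whose critical points lie in $Q^\circ$, and which is self-indexing: $f(p)$ equals the Morse index $|p|$ at each critical point. Any given finite subset of $Q^\circ$ can be included among the minima. Choose a metric for which $f$ is Morse--Smale.

Our Hamiltonian vector fields are $J\nabla H$, so that $\frac12|z|^2$ generates multiplication by $e^{it}$ on $\C^n$. We use the following result.

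\begin{theorem}[Po\'zniak {\cite[Section 3.4, Theorem 3.4.11 and its proof]{Po}}]\label{poz}
There are a neighborhood $U$ of $\tilde Q$, a retraction $\pi:U\to\tilde Q$, and a compatible structure $J^U$ on $X\times Y$ with the following property. Let $H$ equal $f\circ\pi$ on $U$, let $\phi^t$ be its flow, and put $L^\eps=\phi^\eps(L)$. For small $\eps>0$, the Lagrangians $Q\times N$ and $L^\eps$ meet transversely, exactly in the critical points of $f$. The strips in $U$ for the structures $(\phi^{\eps t})_*J^U$ are regular, and they are exactly the maps
\begin{equation}\label{thin}
(s,t)\mapsto\phi^{\eps t}(\tilde\gamma(s))
\end{equation}
with $\dot\gamma=\eps\nabla f(\gamma)$.
\end{theorem}

We take $0\le H\le n$, and we require $n\eps<\tau/10$ if $\tau>0$. For small $\eps$, every strip of area at most $n\eps$ for these structures lies in $U$. To see this, apply $\phi^{-\eps t}$, which turns it into a solution of Floer's equation for the fixed structure $J^U$ and the Hamiltonian $-\eps H$. By the mean value inequality its derivatives tend to zero uniformly as $\eps\to0$. A short path from $Q\times N$ to $L$ is close to $\tilde Q$.

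For an arbitrary path $\gamma$ between critical points $p$ and $q$ we call \eqref{thin} a \emph{thin strip}. Its area is $\eps(|q|-|p|)$. Its index is $|q|-|p|$: in the Maslov index the clean intersection contributes nothing, and each end contributes half the signature of the Hessian; compare \cite[Section 4]{Se}.

Now let $u$ be any smooth strip from $p$ to $q$ with boundary on $(Q\times N,L^\eps)$. Its boundary gives a path in $Q$ from $p$ to $q$, so we can close it up by a thin strip. Let $\lambda\in\Z$ be the Maslov index of the resulting annulus. Lemma \ref{clean} gives
\begin{equation}\label{levels}
\ind u=|q|-|p|+\lambda,\qquad\area u=\eps(|q|-|p|)+\tfrac12\tau\lambda .
\end{equation}

We choose Floer data for $(Q\times N,L^\eps)$ as follows. If $\tau>0$ we take any data as in Section 2.2. If $\tau=0$ we take the structures of Theorem \ref{poz}.

\begin{lemma}\label{low}
A strip of index one that starts at a minimum of $f$ either ends at a minimum and has $\lambda=1$, or ends at a point of Morse index one and has $\lambda=0$. In each homotopy class, the number of strips of the second kind agrees mod $2$ with the number of strips \eqref{thin} given by gradient lines. If $\tau=0$ there are no strips of the first kind.
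\end{lemma}

\begin{proof}
If $\tau=0$, all strips have area at most $n\eps$, and so they are gradient lines.

Let $\tau>0$. By \eqref{levels}, positivity of area forces $\lambda\ge0$, which gives the first assertion. Strips of the second kind have area $\eps$. By \eqref{levels} this is the least possible positive area of a strip, and it is less than the area of any bubble. So these strips neither break nor bubble along any path of almost complex structures. A generic path to the structures of Theorem \ref{poz} therefore gives a compact cobordism in each homotopy class.
\end{proof}

\subsection{The brane on the composition}\label{sec:brane}

Let $E_N$ and $E_L$ be local systems, and let $E=E_N\otimes E_L$ on $Q$. In this subsection $D$ and $W$ refer to $E$ on $Q\subset X^-$. The symbols $D'$ and $W'$ refer to $E_N\otimes E_L$ on $N\times L\subset Y\times(X\times Y)^-$. We identify $L^\eps$ with $L$ by $\phi^\eps$.

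Consider the local system $\Hom(E,E_N\otimes E_L)$ on $Q\times N\times L^\eps$. It gives the module
$$C=CF(Q\times N,L^\eps)=\bigoplus_{p\in\operatorname{Crit}f}\End(E_p).$$
Let $\gamma$ be a path in $Q$ and $\beta$ a path in $N\times L$. The transport, the insertion operator and the disk count of this local system send $\varphi$ to
\begin{equation}\label{hom}
\begin{gathered}
\Pi(\beta)\varphi\Pi(\gamma^{-1}),\qquad
D'(\beta)\varphi\Pi(\gamma^{-1})+\Pi(\beta)\varphi D(\gamma^{-1}),\\
W'\varphi+\varphi W,
\end{gathered}
\end{equation}
respectively. Here we used that reversing the boundary of a disk in $X$ gives the boundary of a disk in $X^-$.

Let $e\in C$ be the sum of the identities $\Id_{E_m}$ over all minima $m$. A critical point $p$ of Morse index one is reached by two gradient lines $\gamma_\pm$, which start at minima $m_\pm$. Write $\Pi_\pm=\Pi(\gamma_\pm)$. By Lemma \ref{low}, for any $\varphi=(\varphi_m)$ supported at the minima we have
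\begin{equation}\label{edge}
(\pd_0\varphi)_p=\sum_\pm\Pi_\pm\varphi_{m_\pm}\Pi_\pm^{-1}.
\end{equation}
For $\varphi=e$ this is zero. So $\pd_0e$ is again supported at the minima, and we write
$$\pd_0e=(c_m).$$

Apply Lemma \ref{square} to $e$ and take the component at $p$. By \eqref{leibniz} we have $\Pi(\gamma)D(\gamma^{-1})=D(\gamma)\Pi(\gamma)^{-1}$. Together with Lemma \ref{low}, \eqref{hom} and \eqref{edge} this gives
\begin{equation}\label{key}
\sum_\pm\Pi_\pm c_{m_\pm}\Pi_\pm^{-1}=\sum_\pm\bigl(D'(\gamma_\pm)+D(\gamma_\pm)\bigr)\Pi_\pm^{-1},
\end{equation}
where $D'$ is evaluated on the image of $\gamma_\pm$ in $N\times L$.

We call the path from $m_-$ through $p$ to $m_+$ an \emph{edge}. By Morse theory, every path between minima is homotopic to a concatenation of edges and their inverses. Take the trivial local systems $\Z_2$ and sum \eqref{key} over a closed path of edges. The left hand side cancels, and we obtain
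$$o(Q)=o(N)+o(L).$$

Now let $b_N,b_L$ be brane structures, and put $b'=b_N+b_L$.

\begin{lemma}\label{construct}
There is a unique brane structure $b_Q$ on $E$ that takes the value $b'_m+c_m$ at each minimum $m$. The operator
$$\pd\varphi=\pd_0\varphi+b'\varphi+\varphi\,b_Q$$
on $C$ satisfies $\pd e=0$. At every minimum we have $F_Q=F_N+F_L$.
\end{lemma}

\begin{proof}
For a path $\gamma$ between good points $x,y\in Q$ define the affine map
$$\mathsf T(\gamma):\End(E_x)\to\End(E_y),\qquad\mathsf T(\gamma)\varphi=\bigl(\Pi(\gamma)\varphi+D(\gamma)\bigr)\Pi(\gamma)^{-1}.$$
It depends only on the homotopy class of $\gamma$, and it respects concatenation by \eqref{leibniz}. Equation \eqref{brane} says that $b_y=\mathsf T(\gamma)b_x$.

Substitute $D'(\gamma_\pm)=b'_p\Pi_\pm+\Pi_\pm b'_{m_\pm}$ into \eqref{key}. The two terms $b'_p$ cancel, and what remains is
$$\mathsf T(\gamma_+)(b'_{m_+}+c_{m_+})=\mathsf T(\gamma_-)(b'_{m_-}+c_{m_-}).$$
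Thus the prescribed values are related by $\mathsf T$ along every edge, and hence along every path between minima. Transporting them by $\mathsf T$ defines $b_Q$ at all good points.

By \eqref{hom}, the map $\varphi\mapsto b'\varphi+\varphi b_Q$ is a brane structure on the local system $\Hom(E,E_N\otimes E_L)$. Its curvature is $\varphi\mapsto(F_N+F_L)\varphi+\varphi F_Q$. By construction $\pd e=0$. Hence $\pd^2e=0$, which by Proposition \ref{invariance} is the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parallel}]
Let $A\subset M$ be monotone and carry a brane. Take $Y=M$, $N=A$, $X=M^-$ and $L=\Delta_M$, so that $Q=A$. An annulus as in (M) unfolds to a disk on $A$, so (M) holds. The diagonal bounds no disks of index one, so $(k,0)$ is a brane on it.

Let $x$ be any point of $A$. Choose $J_Q$ and $J_L$ so that $x$ is good for both. The same is then true on a small ball $V\subset A$ around $x$. Over $V$, the curvature of any brane on $Q$ or on $L$ is parallel. Indeed, $b$ is parallel because $D$ vanishes on paths in $V$, and $W$ is parallel by the covering property in Lemma \ref{generic}.

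Let $x_1,x_2\in V$ be good for $J_N$, and choose $f$ with minima at both points. Lemma \ref{construct} gives $F_N=F_Q+F_L$ at $x_1$ and $x_2$. Hence $F_N(x_1)$ and $F_N(x_2)$ are related by parallel transport in $V$. Since the good points are dense, $F_N$ extends uniquely to a parallel section over $V$. These extensions agree on overlaps.
\end{proof}

Every component of $Q$ contains a minimum. So Lemma \ref{construct} and Proposition \ref{parallel} prove Theorem \ref{general}(i).

Under the hypothesis of (iii), none of $N,L,Q$ bounds a disk of index one, and no strip has $\lambda=1$. So $c=0$, while $b'$ and $b_Q$ are both parallel. This proves (iii).

In the situation of Theorem \ref{main} we have $c_m=w_Q+w_N+w_L$ at each minimum, which is formula \eqref{closed}.

To prove (ii) we will adapt $f$ to $K$, so we need to know that this does not change the brane.

\begin{lemma}\label{indep}
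Let $b_Q$ and $\bar b_Q$ arise from two choices of $f,H,\eps$ and Floer data. Then $\bar b_Q\,g=g\,b_Q$ for a parallel automorphism $g$ of $E$.
\end{lemma}

\begin{proof}
If $\tau=0$, both are equal to $b'$. Let $\tau>0$, and mark the second set of data with bars. Let $\Theta:C\to\bar C$, $\Theta'$ and $h$ be as in Proposition \ref{invariance}. We define them by small perturbations of linear interpolations of the Hamiltonian terms.

A solution from a minimum to a critical point $q$ has index $|q|+\lambda$, as in \eqref{levels}. Both $\eps H$ and $\bar\eps\bar H$ take values in $[0,\tau/10)$. In the energy identity, the ends therefore contribute less than $\tau/10$, and the at most two interpolations contribute less than $2\tau/10$. So the energy is less than $\frac12\tau\lambda+\frac3{10}\tau$, and $\lambda\ge0$. It follows that $\Theta e$ is supported at the minima. Also $he=0$, because $h$ counts solutions of index $-1$.

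Use the brane $b_Q$ to define $\pd$ on both $C$ and $\bar C$. Then $\pd\Theta e=\Theta\pd e=0$. By \eqref{edge}, the components of this equation at points of Morse index one say that $\Theta e=\bar eg$ for a parallel endomorphism $g$ of $E$.

By \eqref{hom}, the operators $\pd_0,\Theta,\Theta'$ commute with composition on the right by parallel endomorphisms. So the components at the minima read
$$0=\bar cg+b'g+gb_Q=\bar b_Qg+gb_Q .$$
By symmetry, $\Theta'\bar e=eg'$ with $g'$ parallel. The homotopy formula gives $\Theta'\Theta e=e$, that is, $g'g=\Id$. Symmetrically, $gg'=\Id$.
\end{proof}

\subsection{Triangles}

Let $K$ be as in Theorem \ref{general}(ii). By Lemma \ref{indep} we may assume that every point of $K\cap Q$ is a minimum of $f$. The Lagrangians $K\times N$ and $L$ meet transversely in the lifts $\tilde x$ of these points, and the lifts are fixed by $\phi^t$. So for small $\eps$ they are also exactly the intersection points of $K\times N$ and $L^\eps$.

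Let $S=\R\times[0,1]$ and $z_0=(0,0)$. A \emph{triangle} is a pair of maps $u:S\setminus\{z_0\}\to X$ and $v:S\to Y$ of finite energy such that
\begin{gather*}
\pd_s(u,v)+J_z\,\pd_t(u,v)=0,\qquad (u,v)(s,1)\in L^\eps,\qquad v(s,0)\in N,\\
u(s,0)\in Q\ \text{ for }s<0,\qquad u(s,0)\in K\ \text{ for }s>0 .
\end{gather*}
The compatible structures $J_z$ on $X\times Y$ are chosen as follows.
\begin{itemize}
\item For $s\ll0$ and $s\gg0$ they are the Floer data of $(Q\times N,L^\eps)$ and $(K\times N,L^\eps)$ respectively.
\item Near $z_0$, in the coordinates $z=e^{\pi(\sigma+i\rho)}$, they equal $J_\rho\times J_N$, where $(J_\rho)$ are the Floer data of $(K,Q)$.
\item Near the three boundary arcs they equal $J_Q\times J_N$, $J_K\times J_N$ and $J_{L^\eps}$.
\end{itemize}
Near $z_0$ the equation decouples: $u$ has a strip-like end there, while $v$ has an ordinary boundary point. Elsewhere $(u,v)$ is an ordinary holomorphic map with Lagrangian boundary conditions. So the usual Fredholm, compactness and gluing theory applies, as it does for quilts \cite{quilts}.

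A triangle has two inputs, a point $x\in K\cap Q$ at $z_0$ and a critical point $p$ at $s=-\infty$. It has an output $\tilde y$ at $s=+\infty$, with $y\in K\cap Q$. The constant triangles are those with value $\tilde x$ for some $x\in K\cap Q$.

\begin{lemma}\label{constant}
For small $\eps$, the constant triangles are regular and have index zero.
\end{lemma}

\begin{proof}
The linearized operator is $\pd_s+J_z\pd_t$ on a fixed symplectic vector space, with linear Lagrangian boundary conditions. By Stokes' theorem an element of its kernel has zero energy. So it is constant, and hence zero. It remains to compute the index.

Let $\mathsf K,\mathsf Q,\mathsf N,\mathsf L$ be the tangent spaces of $K,Q,N,L$ at the relevant points, and let $\mathsf N'$ be a Lagrangian complement of $\mathsf N$. For $0<r\le1$ consider the symplectic map that is the identity on $T_xX$, multiplication by $r$ on $\mathsf N$, and multiplication by $r^{-1}$ on $\mathsf N'$. Let $\mathsf L_r$ be the image of $\mathsf L$ under this map.

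By transversality, $\mathsf L$ projects onto $\mathsf N'$, and the kernel of this projection is the graph of $d\ell$. So in $T_xX\oplus\mathsf N\oplus\mathsf N'$ the space $\mathsf L_r$ is spanned by the vectors
$$(\xi,\,r\,d\ell(\xi),\,0),\quad\xi\in\mathsf Q,\qquad\quad(r\alpha(\eta),\,r^2\beta(\eta),\,\eta),\quad\eta\in\mathsf N',$$
for fixed linear maps $\alpha,\beta$. The family therefore extends to $\mathsf L_0=\mathsf Q\oplus\mathsf N'$. Each $\mathsf L_r$ is transverse to $\mathsf K\oplus\mathsf N$ and meets $\mathsf Q\oplus\mathsf N$ in the graph of $r\,d\ell$.

Identify $T_xX$ symplectically with $\C^n$ so that $\mathsf Q=\R^n$ and $\mathsf K=i\R^n$. Choose a continuous family of quadratic Hamiltonians $H_r$ that are positive definite on the graph of $r\,d\ell$. As $x$ is a minimum, we can take $H_1$ to be the quadratic part of $H$ at $\tilde x$. We take $H_0=\frac12|z|^2$ on the factor $\C^n$.

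For small $\eps$, uniformly in $r$, the time $\eps$ flow of $H_r$ makes $\mathsf L_r$ transverse to both $\mathsf Q\oplus\mathsf N$ and $\mathsf K\oplus\mathsf N$. Deforming the complex structures as well, we obtain a path of Fredholm operators that ends at a direct sum.

The $Y$-summand is the operator on a strip with constant transverse boundary conditions, and has index zero. The $X$-summand consists of $n$ copies of $\bar\pd$ on a disk with three boundary punctures. Its boundary conditions are $\R$, $i\R$, $e^{i\eps}\R$ in counterclockwise order. This is also the linearized operator at the Riemann map onto the Euclidean triangle with vertices $0$, $1$, $1+i\tan\eps$, which has index zero.
\end{proof}

Since $(K\times N,L^\eps)$ is monotone, there is a function $a:K\cap Q\to\R$ such that
$$2\area-\tau\ind=a(y)-a(x)$$
for every smooth strip from $\tilde x$ to $\tilde y$.

\begin{lemma}\label{area}
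A triangle with inputs $x,p$ and output $\tilde y$ satisfies
$$2\area-\tau\ind=a(y)-a(x)+(\tau-2\eps)|p| .$$
\end{lemma}

\begin{proof}
Let $\gamma$ be its boundary path in $Q$, which runs from $p$ to $x$. At $s=-\infty$ attach the thin strip along $\gamma^{-1}$. This adds $\eps|p|$ to the area and $|p|$ to the index.

The boundary path in $Q$ is now a contractible loop, and after a homotopy it is constant equal to $x$. As $x\in K$, the map is then a continuous strip from $\tilde x$ to $\tilde y$ with boundary on $(K\times N,L^\eps)$. Translating it to the right shows that, as a triangle, it is homotopic to the constant triangle followed by this strip. The constant triangle has area zero, and it has index zero by Lemma \ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}{\rm(ii)}]
Perturb $J_z$ generically on a small disk in the interior of $S$. By unique continuation, a nonconstant triangle is nonconstant on this disk. Hence all nonconstant triangles become regular, and the constant ones are regular by Lemma \ref{constant}.

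A triangle has boundary paths $\gamma_Q,\gamma_K,\gamma_N,\gamma_L$, which we orient by increasing $s$. As in (T2), we may assume that for rigid triangles these paths are transverse to the evaluation maps of the disks of index one, and that $v(z_0)\notin\ev(\M_1(N))$. For constant triangles this holds by goodness.

Lemma \ref{area} bounds the area in each index. Breaking and bubbling lower the index of the principal component, so there are finitely many rigid triangles. Define a bilinear map
$$\Psi:CF(K,Q)\times C\to CF(K\times N,L^\eps)$$
by summing over them. A triangle with inputs $x,p$ sends $\kappa\otimes\xi\in(E_K)_x\otimes E_x$ and $\varphi\in\End(E_p)$ to
$$\Pi(\gamma_K)\kappa\;\otimes\;\bigl(\Pi(\gamma_N)\otimes\Pi(\gamma_L)\bigr)\,\varphi\,\Pi(\gamma_Q^{-1})\,\xi .$$

As in Proposition \ref{invariance}, the ends of the one-dimensional moduli spaces are of two kinds. Either a strip of index one breaks off at one of the three ends of the domain, or a disk of index one is attached to one of the four boundary paths of a rigid triangle. The first kind contributes
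$$\pd_0\Psi(\cdot,\cdot)+\Psi(\pd_0\,\cdot,\cdot)+\Psi(\cdot,\pd_0\,\cdot).$$

The second kind replaces one of the four transports in the definition of $\Psi$ by the corresponding operator $D$. By \eqref{brane}, this inserts $b$ at each of the two ends of that path. The paths $\gamma_K,\gamma_N,\gamma_L$ end at the output, where they give $b_K+b_N+b_L$. The paths $\gamma_K$ and $\gamma_Q^{-1}$ start at the input $x$, where they give $b_K+b_Q$. The remaining three ends are at $p$, where they give $b'\varphi+\varphi b_Q$. Adding the two kinds of ends, we obtain
$$\pd\Psi(\cdot,\cdot)=\Psi(\pd\,\cdot,\cdot)+\Psi(\cdot,\pd\,\cdot).$$
Since $\pd e=0$, the map $\Phi=\Psi(\cdot,e)$ commutes with $\pd$.

By Lemma \ref{area}, a triangle that contributes to the component of $\Phi$ from $x$ to $\tilde y$ has area $\frac12(a(y)-a(x))$. So either $a(y)>a(x)$, or the triangle is constant. For each $x$ there is exactly one constant triangle. It is rigid by Lemma \ref{constant}, and it contributes the identity of $(E_K)_x\otimes E_x$. Thus $\Phi$ is triangular with respect to $a$ and has identities on the diagonal. Hence it is an isomorphism.
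\end{proof}

\end{document}
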